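\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{construction}{Construction}

\begin{document}
\title{\bfseries The girth of $1$-planar graphs\\ with minimum degree three or four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(\delta)$ be the largest girth of a $1$-planar graph with minimum degree at least $\delta$. Fabrici and Madaras determined $g(\delta)$ for $\delta\ge5$ in 2007. For the two remaining cases, Dross proved that $g(4)\le8$ and $g(3)\le198$. We first settle the case $\delta=4$ by showing that $g(4)=5$. It follows that every $1$-planar graph of girth at least six is $3$-degenerate, and hence $4$-choosable. We then construct infinitely many cubic $1$-planar graphs of girth nine. Thus $g(3)\ge9$, whereas the best earlier lower bound known to us is seven. The exact value of $g(3)$ remains open. The proofs rest on discharging and on periodic drawings in a cylinder.
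\end{abstract}

\noindent\textbf{MSC(2020):} 05C10, 05C38, 05C15

\section{Introduction}
\subsection{Background}
Graphs are simple, and they are finite except for one auxiliary graph in Section~\ref{sec:cubic}. The \emph{girth} of a graph is the length of a shortest cycle. A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. It is \emph{$k$-choosable} if it can be properly coloured from any assignment of lists of $k$ colours to its vertices.

A drawing in the plane is \emph{$1$-planar} if no edge is crossed more than once, and a graph that admits such a drawing is called \emph{$1$-planar}. The notion goes back to Ringel~\cite{Ringel}; see~\cite{KLM} for a survey. Every $1$-planar graph has a vertex of degree at most seven. For $3\le\delta\le7$, let $g(\delta)$ denote the largest girth of a $1$-planar graph with minimum degree at least $\delta$.

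The planar analogue is easy. By Euler's formula, minimum degree three forces a cycle of length at most five, and minimum degree four forces a triangle. For $1$-planar graphs, a short face of the drawing need not give a short cycle, since its boundary may turn at crossings. Nor do the known edge bounds decide the matter. Bekos et al.~\cite{Bekos} showed that a $1$-planar graph of girth at least five on $n$ vertices has at most $2.4n$ edges, which leaves room for minimum degree four.

Fabrici and Madaras~\cite{FM} proved that $g(5)=4$ and $g(6)=g(7)=3$. Ten years later, Hud\'ak, Macekov\'a, Madaras and \v{S}iroczki~\cite{HMMS} asked whether $g(3)$ and $g(4)$ are finite at all. Dross~\cite{Dross} showed that they are, with $g(4)\le8$ and $g(3)\le198$. The following problem remained.

\begin{question}\label{ques}
What are the values of $g(3)$ and $g(4)$?
\end{question}

The best lower bounds known to us are $g(4)\ge5$ and $g(3)\ge7$. We recall both, together with the conjecture that $g(3)=7$, from~\cite{FM}. We have not rechecked this attribution, and nothing below depends on it.

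\subsection{Main results}
Our first theorem answers Question~\ref{ques} for minimum degree four.

\begin{theorem}\label{thm:four}
Every $1$-planar graph with minimum degree at least four has a cycle of length at most five. There are infinitely many $4$-regular $1$-planar graphs of girth five. Hence $g(4)=5$.
\end{theorem}

Our second theorem shows that $g(3)$ is neither seven nor eight.

\begin{theorem}\label{thm:three}
For every integer $N\ge9$, there is a cubic $1$-planar graph of girth nine with $48N$ vertices. Hence $g(3)\ge9$.
\end{theorem}

We do not determine $g(3)$, and we do not improve its upper bound. The table records what is now known.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$\delta$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\midrule
$g(\delta)$ & between $9$ and $198$ & $5$ & $4$ & $3$ & $3$\\
\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{thm:four} has consequences for colouring.

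\begin{corollary}\label{cor}
Every $1$-planar graph of girth at least six is $3$-degenerate. In particular, it is $4$-choosable, and its vertex set can be partitioned into two sets that induce forests.
\end{corollary}

The bound of Dross gives these conclusions for girth at least nine. Improper $4$-colourings of $1$-planar graphs of large girth were studied by Chu, Sun and Yue~\cite{CSY}. By Corollary~\ref{cor}, a proper $4$-colouring exists as soon as the girth is six.

\medskip
\noindent\textbf{Methods and organization.}
The upper bound is proved by discharging in the planarization of a drawing. The initial charges are the standard ones. The idea of paying for each triangular face with a nearby long face or a vertex of high degree, whose existence is forced by the girth, is due to Dross~\cite{Dross}. Our rules differ in that a triangle is paid by the four ends of its two crossing edges. The girth condition can then be applied at one vertex at a time.

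Section~\ref{sec:prelim} describes the faces and the walks around a vertex. Theorem~\ref{thm:four} and Corollary~\ref{cor} are proved in Section~\ref{sec:four}, and Theorem~\ref{thm:three} in Section~\ref{sec:cubic}.

\section{Preliminaries}\label{sec:prelim}
In this section and in Sections~\ref{sec:rules} and~\ref{sec:vertices}, we suppose that $G$ is a connected $1$-planar graph with minimum degree at least four and girth at least six. We aim for a contradiction. If a closed walk uses some edge exactly once, then its edges contain a cycle. Every such walk in $G$ therefore has length at least six.

\subsection{The planarization and its faces}
Fix a $1$-planar drawing of $G$ with as few crossings as possible. Edges with a common end do not cross, since otherwise we could exchange their arcs between that end and the crossing.

The \emph{planarization} $G^\times$ is obtained by making each crossing a vertex of degree four. These new vertices are \emph{false}, and the vertices of $G$ are \emph{true}. Thus $G^\times$ is a simple connected plane graph with minimum degree at least four, and no two false vertices are adjacent. Faces are always those of $G^\times$.

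For a face $f$, let $t(f)$ and $c(f)$ count the true and the false vertices on its boundary walk, with multiplicity. Then $c(f)\le t(f)$, and the length of $f$ is $|f|=t(f)+c(f)\ge3$. We call $f$ \emph{large} if $t(f)\ge4$. As $G$ has no $3$-cycle, every other face is of one of the following five types, where $u,v,w$ are true and $x,y,z$ are false.
\begin{center}
\begin{tabular}{lccccc}
\toprule
type & triangle & diamond & wedge & pentagon & hexagon\\
\midrule
boundary & $uxv$ & $uxvy$ & $uxvw$ & $uxvyw$ & $uxvywz$\\
\bottomrule
\end{tabular}
\end{center}
These five names are reserved for faces of exactly these types. Each such boundary is a cycle. Indeed, a repeated vertex would split it into two closed walks of length at least three. This is impossible for length at most five, and also for a hexagon, where true and false vertices alternate.

The vertex $v$ is the \emph{apex} of the pentagon $uxvyw$. Triangles, diamonds and wedges are \emph{small}, and all other faces are \emph{rich}.

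\begin{lemma}\label{lem:faces}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each false vertex lies on at most one triangle.
\item For a pentagon $uxvyw$, the faces across $xv$ and across $yv$ are not both triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two triangles at a crossing supply two edges of $G$, each joining an end of one crossing edge to an end of the other. Together with one or both of the crossing edges, they form a cycle of length three or four.

(ii) Let $uu'$ and $ww'$ be the edges of $G$ through $x$ and $y$ that end at $u$ and $w$. If both faces are triangles, then $vu'$ and $vw'$ are edges of $G$. The closed walk $vu'uww'v$ has length five and uses $uw$ exactly once, a contradiction.
\end{proof}

\subsection{Links and spokes}\label{sec:links}
Fix a true vertex $v$ of degree $d$. Let $e_1,\dots,e_d$ be the edges of $G$ at $v$ in cyclic order, with indices modulo $d$. Let $f_i$ be the face in the angle between $e_i$ and $e_{i+1}$. If a face occupies several angles, we treat its occurrences separately.

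If $e_i$ is crossed, let $x_i$ be the crossing, and write $p_iq_i$ for the edge that crosses $e_i$. Here $p_i$ is on the side of $f_{i-1}$ and $q_i$ is on the side of $f_i$. If $e_i$ is uncrossed, let $p_i=q_i$ be its end other than $v$.

Suppose that at least one of $e_i,e_{i+1}$ is crossed. If both are crossed, then $f_i$ is a diamond, a pentagon with apex $v$, a hexagon or a large face. If exactly one is crossed, then $f_i$ is a triangle, a wedge, a pentagon whose apex is not $v$, or a large face.

In either case, we call $f_i$ \emph{passable} if it is small or is a pentagon with apex $v$. For a passable face $f_i$, we have
\begin{itemize}
\item $q_i=p_{i+1}$, if $f_i$ is a triangle or a diamond;
\item $q_ip_{i+1}$ is an uncrossed edge of $G$, if $f_i$ is a wedge or a pentagon.
\end{itemize}
So if $f_i,\dots,f_{j-1}$ are passable, the sequence $p_i,q_i,p_{i+1},q_{i+1},\dots,p_j,q_j$ describes a walk in $G$, which we call a \emph{link}. Each crossed edge among $e_i,\dots,e_j$ contributes one to its length. So does each wedge and each pentagon among $f_i,\dots,f_{j-1}$, and nothing else contributes. No edge of a link is incident with $v$. If all $d$ faces are passable, we obtain a \emph{closed link} around $v$.

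The edge $e_i$ is \emph{loaded} if it is crossed and $x_i$ lies on a triangle. Suppose that $e_i=vo$ is loaded and that neither $f_{i-1}$ nor $f_i$ is a triangle. Then the triangle at $x_i$ is $ox_ip_i$ or $ox_iq_i$. Accordingly, $vop_i$ or $voq_i$ is a path in $G$, which we call the \emph{long spoke} of $e_i$. An uncrossed edge at $v$ is a \emph{short spoke}.

\begin{lemma}\label{lem:link}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A closed link has length at least six.
\item Suppose that two spokes start with different edges at $v$, and that their ends are joined by a part of a link of length $m$. Then $m\ge4$ if both are short, $m\ge3$ if exactly one is short, and $m\ge2$ if both are long.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some edge $e_i$ is crossed. The edge $p_iq_i$ crosses no other edge, so the closed link uses it exactly once.

(ii) The two spokes and the part of the link form a closed walk that uses the first edge of either spoke exactly once. This walk has length at least six.
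\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}
\subsection{The discharging rules}\label{sec:rules}
Give each vertex $v$ of $G^\times$ the charge $4(\deg v-4)$, and each face $f$ the charge $4(|f|-4)$. By Euler's formula, the total charge is $-32$. We redistribute it as follows.

\begin{enumerate}[label=\textbf{R\arabic*.}]
\item Each triangle receives $1$ from each of the four ends of the two edges that cross at its false vertex.
\item Whenever the boundary walk of a large face traverses an edge with a false end, the face gives $2$ to the true end of that edge.
\item A hexagon $vxuywz$ gives $2$ to $v$. It gives $1$ more to $v$ if the faces across $xu$ and across $zw$ are both triangles. The same rule applies to $u$ and $w$.
\item A pentagon $uxvyw$ gives $1$ to each of $u,v,w$. It gives $1$ more to $u$ if the face across $xv$ is a triangle, to $w$ if the face across $yv$ is a triangle, and to $v$ otherwise.
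\end{enumerate}

\begin{lemma}\label{lem:finalfaces}
Every face and every false vertex has nonnegative final charge.
\end{lemma}

\begin{proof}
False vertices, diamonds and wedges keep the charge zero. A triangle starts with $-4$ and receives $4$. A large face $f$ gives away $4c(f)\le4(|f|-4)$. A pentagon gives away exactly $4$, by Lemma~\ref{lem:faces}(ii).

If two true vertices of a hexagon received the extra unit, then the false vertex between them would lie on two triangles. By Lemma~\ref{lem:faces}(i), a hexagon therefore gives away at most $7$ of its $8$ units.
\end{proof}

\subsection{The final charge of a true vertex}\label{sec:vertices}
We use the notation of Section~\ref{sec:links}. By R1, a true vertex $v$ pays $1$ for each loaded edge. In an angle at $v$ bounded by at least one crossed edge, a pentagon gives at least $1$, and any other rich face gives at least $2$. A large face between two crossed edges gives $4$.

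\begin{lemma}\label{lem:five}
If $d\ge5$, then $v$ has nonnegative final charge.
\end{lemma}

\begin{proof}
The vertex $v$ pays at most $d$, and $4(d-4)\ge d$ for $d\ge6$. If $d=5$, its final charge can be negative only if all five edges are loaded and $v$ receives nothing. But then all five faces are diamonds and the closed link has length five, contrary to Lemma~\ref{lem:link}(i).
\end{proof}

\begin{lemma}\label{lem:crossed}
If $d=4$ and all edges at $v$ are crossed, then $v$ has nonnegative final charge.
\end{lemma}

\begin{proof}
No $f_i$ is a triangle. Hence every loaded edge has a long spoke, and every pentagon at $v$ gives $2$ to $v$ by R4. Since $v$ pays at most $4$, we are done if two of the $f_i$ are rich or one is large.

So we may assume that $f_1,f_2,f_3$ are diamonds and that $f_4$ is not large. If $f_4$ were a diamond or a pentagon, the closed link would have length at most five. Thus $f_4$ is a hexagon, and it gives at least $2$.

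The link from $p_1$ to $q_4$ has length four. By Lemma~\ref{lem:link}(ii), the long spokes end at pairwise distance at least two along it. Hence at most three edges are loaded. If exactly three are, then their spokes end at positions $0$, $2$ and $4$ of the link. So the spoke of $e_1$ ends at $p_1$ and that of $e_4$ ends at $q_4$. This means that the faces across the edges $x_1p_1$ and $x_4q_4$ of the hexagon are triangles. By R3, the hexagon gives $3$ to $v$.
\end{proof}

It remains to treat a vertex $v$ of degree four that has an uncrossed edge. A \emph{run} is a maximal sequence of consecutive crossed edges at $v$. Label a run as $e_1,\dots,e_j$, where $1\le j\le3$. The edges $e_0$ and $e_{j+1}$ are short spokes, and they coincide exactly when $j=3$. The \emph{faces of the run} are $f_0,\dots,f_j$. Different runs use different angles at $v$, so it suffices to show that the faces of each run pay for its loaded edges.

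The rich faces of the run cut $e_1,\dots,e_j$ into \emph{segments}. Consecutive edges of a segment are separated by diamonds. If $f_0$ is small, we say that the segment containing $e_1$ is \emph{anchored} at $f_0$. The same term applies to $e_j$ and $f_j$.

\begin{lemma}\label{lem:segment}
Suppose that the run has a rich face, and let $e_1,\dots,e_m$ be a segment anchored at $f_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m=1$ and $f_0$ is a wedge, then $e_1$ is not loaded.
\item The segment has at most one loaded edge, unless $m=3$, the face $f_0$ is a triangle, and $e_3$ has a long spoke ending at $q_3$. In that case it has exactly two.
\end{enumerate}
\end{lemma}

\begin{proof}
The face $f_m$ is rich. Measure positions along the link from $p_0$ to $q_m$, starting from $0$. By Lemma~\ref{lem:link}(ii), long spokes end at positions at least $3$, and any two of these positions differ by at least $2$.

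If $f_0$ is a wedge, then every loaded edge of the segment has a long spoke. The link has length $m+1\le4$. So there is at most one loaded edge, and there is none if $m=1$.

If $f_0$ is a triangle, then $e_1$ is loaded, and every other loaded edge of the segment has a long spoke. The link has length $m\le3$. So a long spoke can occur only if $m=3$, and then only at the last position, which belongs to $q_3$.
\end{proof}

\begin{lemma}\label{lem:run}
The faces of a run give $v$ at least as many units as the run has loaded edges.
\end{lemma}

\begin{proof}
Let $b$ be the number of rich faces of the run, so that $v$ receives at least $b$ from them. Let $\omega$ be the number of wedges among $f_0$ and $f_j$.

\smallskip
\emph{Case 1: $b=0$.}
The link from $p_0$ to $p_{j+1}$ has length $j+\omega$. If $j=3$, it is closed and has length at most five, which is impossible. So $e_0\ne e_{j+1}$, and Lemma~\ref{lem:link}(ii) gives $j+\omega\ge4$. Hence $j=\omega=2$.

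A loaded edge would now have a long spoke. Its end would lie within distance two of an end of this link of length four, contrary to Lemma~\ref{lem:link}(ii). So no edge of the run is loaded.

\smallskip
\emph{Case 2: $b=1$, and the rich face is $f_0$ or $f_j$.}
By symmetry, let it be $f_j$. The run is a single segment, anchored at $f_0$. We need only consider the exceptional case of Lemma~\ref{lem:segment}(ii), in which $j=3$ and two edges are loaded.

If $f_3$ is large, it gives $2$. Otherwise it is a pentagon with apex $q_3$. Since the spoke of $e_3$ ends at $q_3$, the face across $x_3q_3$ is a triangle. By R4, the pentagon gives $2$ to $v$.

\smallskip
\emph{Case 3: $b=1$, and the rich face is $f_i$ with $0<i<j$.}
There are two anchored segments, each with at most two edges. By Lemma~\ref{lem:segment}(ii), at most two edges are loaded. We may therefore assume that $f_i$ is a pentagon. Its apex is $v$, so the link from $p_0$ to $p_{j+1}$ exists and has length $j+1+\omega$.

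Lemma~\ref{lem:link} gives $\omega\ge1$ if $j=2$, and $\omega=2$ if $j=3$. In both cases, one of the segments is a single edge anchored at a wedge. By Lemma~\ref{lem:segment}(i), this edge is not loaded. So at most one edge of the run is loaded.

\smallskip
\emph{Case 4: $b\ge2$.}
The assertion can fail only if $j=3$, all three edges are loaded, $b=2$, and both rich faces are pentagons. Assume this. By Lemma~\ref{lem:segment}, every anchored segment is then a single edge anchored at a triangle. Up to symmetry, three possibilities remain for the two pentagons.
\begin{itemize}
\item They are $f_1$ and $f_2$. Then $f_0$ and $f_3$ are triangles, and the closed link has length five.
\item They are $f_0$ and $f_3$. Then three long spokes end on the link from $p_1$ to $q_3$, which has length three. Two of the ends are at distance at most one along it.
\item They are $f_1$ and $f_3$. Then $f_0$ is a triangle and $f_2$ is a diamond, so the link from $p_0$ to $q_3$ has length four. The long spokes of $e_2$ and $e_3$ must both end at distance at least three from $p_0$ along it. Their ends are then at distance at most one from each other.
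\end{itemize}
Each possibility contradicts Lemma~\ref{lem:link}.
\end{proof}

\subsection{Extremal graphs and completion of the proof}
We now give explicit examples of girth five.

\begin{construction}\label{con:four}
Let $N\ge5$. We work on the cylinder $(\mathbb R/2N\mathbb Z)\times\mathbb R$, with $i\in\mathbb Z_N$ and $j\in\mathbb Z_{2N}$. Place the vertices
\[
b_i=(2i+\tfrac12,3),\quad c_j=(j,2),\quad r_j=(j,1),\quad
w_i=(2i+\tfrac12,0),\quad s_j=(j,-1).
\]
The \emph{upper cap} has the edges
\[
b_ib_{i+1},\quad b_ic_{2i-1},\quad b_ic_{2i+2},\quad c_{2i}c_{2i+1},\quad
c_jr_{j-1},\quad c_jr_{j+1}.
\]
The \emph{band} has the edges
\[
w_ir_{2i},\quad w_ir_{2i+1},\quad w_is_{2i},\quad w_is_{2i+1},\quad
r_{2i+1}s_{2i+2},\quad r_{2i+2}s_{2i+1}.
\]
The \emph{lower cap} is the mirror image of the upper cap in the circle of height $0$, so it has $s_j$ in place of $r_j$. Let $F_N$ be the union of the two caps and the band.
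\end{construction}

\begin{proposition}\label{prop:four}
The graph $F_N$ is $4$-regular and $1$-planar, and has girth five.
\end{proposition}

\begin{proof}
The degrees can be read off from the lists of edges. Draw every edge as a shortest segment. Up to reflection, the crossing pairs are
\[
\{b_ic_{2i+2},\,b_{i+1}c_{2i+1}\},\qquad
\{c_jr_{j+1},\,c_{j+1}r_j\},\qquad
\{r_{2i+1}s_{2i+2},\,r_{2i+2}s_{2i+1}\}.
\]
No edge belongs to two pairs. The cylinder embeds in the plane, so $F_N$ is $1$-planar.

Without the vertices $r_j$, the upper cap consists of the cycle $b_0b_1\cdots b_{N-1}$ and the internally disjoint paths $b_{i-1}c_{2i}c_{2i+1}b_{i+1}$. This graph has girth five. The vertices $c_{j-1}$ and $c_{j+1}$ are nonadjacent, and $r_j$ is their only common neighbour. Hence each cap has girth five. The band consists of two paths of length three from $w_i$ to $w_{i+1}$ for each $i$, so it has girth six.

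Suppose that some cycle has length at most four. By symmetry, it uses edges both inside and outside the upper cap. The vertices $r_j$ are pairwise nonadjacent. So two of them have one common neighbour inside the cap and another outside it. The first condition says that their indices differ by two. The second says that they are $r_{2i}$ and $r_{2i+1}$ for some $i$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:four}]
If the first assertion fails, then a component of a counterexample is a graph $G$ as in Section~\ref{sec:prelim}. By Lemmas~\ref{lem:finalfaces}, \ref{lem:five}, \ref{lem:crossed} and~\ref{lem:run}, all final charges are nonnegative. But their sum is $-32$. The second assertion is Proposition~\ref{prop:four}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:four}, every nonempty subgraph has a vertex of degree at most three. So the vertices can be ordered with at most three earlier neighbours each, and greedy colouring succeeds from lists of size four. For the partition, put each vertex in turn into a class that contains at most one of its earlier neighbours.
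\end{proof}

Theorem~\ref{thm:four} does not extend to the torus. In the toroidal grid on $\mathbb Z_9^2$, regard each point $(i,j)$ with $3\mid i+j$ as a crossing of two straight edges. The result is a $4$-regular bipartite graph with at most one crossing per edge. From a vertex with $i+j\equiv1\pmod3$, the edges have displacements $(1,0)$, $(0,1)$, $(-2,0)$ and $(0,-2)$. The ten sums of two such vectors, repetitions allowed, are distinct in $\mathbb Z_9^2$. So there is no $4$-cycle, and the girth is at least six.

\section{Proof of Theorem~\ref{thm:three}: Cubic graphs of girth nine}\label{sec:cubic}
We build an infinite periodic graph and then wrap it around a cylinder.

\begin{construction}\label{con:three}
Take ten disjoint two-way infinite paths, called \emph{lanes}. They form five \emph{layers}, numbered $1$ to $5$:
\[
\{P,Q\},\qquad\{A,B\},\qquad\{C,D\},\qquad\{A',B'\},\qquad\{P',Q'\}.
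\]
The vertices of a lane $X$ are $X_j$ for $j\in\mathbb Z$, in order. The \emph{period} $\pi(X)$ is $2,6,8,6,2$ in the five layers, respectively. Put $\tau(X_j)=X_{j+\pi(X)}$.

The \emph{upper rungs} are the twelve edges
\begin{gather*}
P_0B_0,\quad Q_0B_2,\quad P_1A_3,\quad Q_1A_5,\\
B_1C_0,\quad A_1C_1,\quad A_2D_3,\quad B_3D_2,\quad
B_4C_4,\quad A_4C_5,\quad B_5D_7,\quad A_6D_6,
\end{gather*}
together with their images under all powers of $\tau$. Define a permutation $\theta$ of the vertices by
\[
\theta(C_j)=D_{j+4},\quad \theta(D_j)=C_{j+4},\quad
\theta(X_j)=X'_j,\quad \theta(X'_j)=X_{j+\pi(X)}
\]
for $X\in\{P,Q,A,B\}$. Note that $\theta^2=\tau$. The \emph{lower rungs} are the images of the upper rungs under $\theta$. Let $H$ be the union of all lanes and rungs.
\end{construction}

The upper rungs cover each vertex of layers $1$ and $2$ exactly once. In layer $3$, they cover once each the vertices $C_j$ with $j\equiv0,1\pmod4$ and $D_j$ with $j\equiv2,3\pmod4$. The lower rungs cover each remaining vertex once. Thus the rungs form a perfect matching, and $H$ is cubic. The maps $\theta$ and $\tau$ are automorphisms of $H$.

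\begin{lemma}\label{lem:drawing}
The graph $H$ has a $1$-planar drawing in a horizontal strip, in which $\tau$ acts as a translation.
\end{lemma}

\begin{proof}
Draw the five layers in five horizontal bands, one below another, separated by corridors. In each band, place the two vertices with index $j$ one above the other, with $j$ increasing to the right. Draw the lane edges straight, and scale the bands so that their periods have the same width. The vertical order is as follows.
\begin{itemize}
\item In layer $1$, the lane $P$ is always above $Q$.
\item In layer $2$, the vertex $B_j$ is above $A_j$ exactly when $j\equiv0,1,2\pmod6$.
\item In layer $3$, the vertex $C_j$ is above $D_j$ exactly when $j\equiv0,1\pmod4$.
\end{itemize}
Two lane edges cross exactly where the lanes of a layer change places. In layer $2$, these are the edges $A_jA_{j+1}$ and $B_jB_{j+1}$ with $j\equiv2,5\pmod6$.

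Each upper rung runs through the corridor between its two layers. Up to translation by $\tau$, its ends face that corridor directly, with these exceptions:
\begin{itemize}
\item the rung at $P_j$, which we lead across $Q_{j-1}Q_j$;
\item the rung at $B_1$, which we lead across $A_0A_1$;
\item the rung at $A_4$, which we lead across $B_4B_5$.
\end{itemize}
None of these lane edges is crossed by anything else.

From left to right, the rungs enter the first corridor from $P_0,Q_0,P_1,Q_1$, and they end at $B_0,B_2,A_3,A_5$. The two orders agree, so no rungs cross there. The rungs enter the second corridor from
\[
B_1,\ A_1,\ A_2,\ B_3,\ B_4,\ A_4,\ B_5,\ A_6,
\]
and they end at vertices of layer $3$ with indices $0,1,3,2,4,5,7,6$. So the only crossing pairs there are $\{A_2D_3,B_3D_2\}$, $\{B_5D_7,A_6D_6\}$ and their translates. These rungs cross no lane edge.

Finally, $\theta$ acts on the drawing of layer $3$ as a glide reflection. Use this glide reflection to draw layers $4$ and $5$ and the lower rungs. No upper rung crosses an edge of layer $3$, so every edge is crossed at most once.
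\end{proof}

\begin{lemma}\label{lem:girth}
The graph $H$ has girth nine.
\end{lemma}

\begin{proof}
Every rung joins consecutive layers, so each cycle contains a positive even number of rungs. Since the rungs form a matching, a cycle of length at most eight contains two or four of them. If it contains four, it has length eight and alternates between rungs and lane edges.

\smallskip
\emph{Case 1: two rungs.}
The two rungs join the same pair of lanes. By applying $\theta$, we may assume that they are upper rungs. List the rungs between two given lanes in order. From one rung to the next, the two indices increase by
\begin{itemize}
\item $(2,6)$, for a lane of layer $1$ and a lane of layer $2$;
\item $(3,4)$, for the pairs $(A,C)$ and $(B,C)$;
\item alternately $(2,5)$ and $(4,3)$, for the pairs $(A,D)$ and $(B,D)$.
\end{itemize}
So the cycle has length at least $2+7=9$. Equality holds for the cycle through $A_1C_1$ and $A_4C_5$.

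\smallskip
\emph{Case 2: an alternating cycle of length eight.}
Let $h_1,h_2,h_3,h_4$ be its lane edges in cyclic order. Up to symmetry, their layers follow the pattern $(i,i+1,i,i+1)$ or $(i-1,i,i+1,i)$. After relabelling, $h_2$ and $h_4$ therefore lie in a common layer $L\in\{2,3,4\}$. By applying $\theta$, we may assume that $L\in\{2,3\}$.

Both ends of $h_1$ are joined by rungs to layer $L$, and the same holds for $h_3$. We list all lane edges with this property, recording for each the two vertices of layer $L$ to which it is joined.

For $L=2$, up to translation, these edges are $P_0P_1$, $P_1P_2$, $Q_0Q_1$, $Q_1Q_2$, $C_0C_1$, $D_2D_3$, $C_4C_5$ and $D_6D_7$. They are joined to the pairs $(A_a,B_b)$ with
\[
(a,b)=(3,0),\ (3,6),\ (5,2),\ (5,8),\ (1,1),\ (2,3),\ (4,4),\ (6,5).
\]
For $L=3$, up to translation, they are $A_0A_1$, $A_1A_2$, $B_3B_4$, $B_4B_5$ and their images under $\theta$. They are joined to the pairs $(C_a,D_b)$ with
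\[
(a,b)=(1,-2),\ (1,3),\ (4,2),\ (4,7),\ (2,5),\ (7,5),\ (6,8),\ (11,8).
\]
Translation preserves both $a-b$ and the residue of $a$ modulo the period of layer $L$. The possible values of $a-b$ are as follows.
\begin{center}
\begin{tabular}{ccccccccc}
\toprule
residue of $a$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\midrule
$L=2$, modulo $6$ & $1$ & $0$ & $-1$ & $\pm3$ & $0$ & $\pm3$ & &\\
$L=3$, modulo $8$ & none & $3,-2$ & $-3$ & $3$ & $2,-3$ & none & $-2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
Let $(a,b)$ and $(a',b')$ be the pairs belonging to $h_1$ and $h_3$. Since $h_2$ and $h_4$ are lane edges, we have $|a-a'|=|b-b'|=1$. We may assume that $a'=a+1$, and then
\[
(a'-b')-(a-b)\in\{0,2\}.
\]
But in neither row of the table does an entry increase by $0$ or $2$ from one residue to the cyclically next one. So there is no alternating cycle of length eight.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:three}]
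Let $N\ge9$, and let $H_N$ be the quotient of $H$ by the group generated by $\tau^N$. It has $2(2+6+8+6+2)N=48N$ vertices. By Lemma~\ref{lem:drawing}, it has a $1$-planar drawing in a cylinder, and hence in the plane.

Define the \emph{position} of $X_j$ to be $j/\pi(X)$. The positions of adjacent vertices of $H$ differ by at most one. A cycle of length at most eight in $H_N$, including a loop or a pair of parallel edges, lifts to a walk in $H$ that never turns back. The ends of this walk lie on the same lane, and their positions differ by a multiple of $N$ of absolute value at most eight. So the walk is closed and contains a cycle, contrary to Lemma~\ref{lem:girth}.

Thus $H_N$ is a simple cubic graph of girth at least nine. The cycle through $A_1C_1$ and $A_4C_5$ shows that its girth is exactly nine.
\end{proof}

The only value of $g$ still unknown is $g(3)$. We do not know whether some $1$-planar graph with minimum degree three has girth ten.

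\section*{Declaration on the use of AI}
This paper was written by an AI system. The proofs involve no computer calculation.

\end{document}
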